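\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Optimal Transport of Nodal Sets and Phase Singularities\\ in the Planar Berry Random Wave Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
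\maketitle

\begin{abstract}
We solve the quadratic optimal matching problem for the zeros of Berry's planar random waves. Let $\mu$ be either the normalised length measure of the nodal set of a wave with wave-number $k$, or the empirical measure of the common zeros (phase singularities) of two independent waves with wave-numbers $k\le K$, in a convex domain. We prove that the squared $2$-Wasserstein distance from $\mu$ to the uniform measure equals an explicit quantity of order $(\ln k)^2/k^2$, up to an $L^1$ error $O(\ln k/k^2)$ which is uniform in $K$. For a complex wave with $n$ singularities on average, the cost is asymptotic to $\frac{11}{256\pi^3}\frac{(\ln n)^2}{n}$. This is one logarithm more than in the Ajtai--Koml\'os--Tusn\'ady theorem. The error has the optimal order: for fixed $k/K$, the centred and rescaled cost converges in law to a weighted sum of centred chi-square variables. We also identify the optimal map, and we show that singularities of opposite charge can be matched to each other with no logarithmic loss.
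\end{abstract}

\section{Introduction}

This paper determines how far the zeros of a planar random wave must be moved in order to spread them evenly over a domain. \emph{Berry's random wave} \cite{Ber77,Ber02} with wave-number $k>0$ is the centred Gaussian field on $\R^2$ with covariance $J_0(k|x-y|)$. It is the conjectural local model for high-energy eigenfunctions of chaotic billiards. We consider the \emph{nodal set} $\{f=0\}$ of one such wave, and the \emph{phase singularities} $\{f=g=0\}$, where $g$ is an independent wave with wave-number $K\ge k$. After restriction to a convex domain $\D$ of area one and normalisation, each defines a random probability measure $\mu$, which approaches the uniform measure $m$ as $k\to\infty$.

For a fixed test function, the fluctuations of $\mu$ are well understood. They are asymptotically Gaussian, of order $\sqrt{\ln k}/k$ \cite{Ber02,NPR19,PV20,NPV23,Smu24}. The \emph{optimal matching problem} asks instead for the size of the Wasserstein distance $W_p(m,\mu)$, which involves all scales at once. For independent points its order was found by Ajtai, Koml\'os and Tusn\'ady \cite{AKT84}, and the constant for $p=2$ by Ambrosio, Stra and Trevisan \cite{AST19}. For the zeros of the Gaussian entire function it was treated by Sodin and Tsirelson \cite{ST06}. The zeros of Berry's wave have non-integrable correlations and are not hyperuniform, so they belong to neither class. As far as we know, even the order of $W_p(m,\mu)$ had not been determined.

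Our results are the following.
\begin{enumerate}
\item \textbf{(Asymptotic cost)} Theorem \ref{t.cost} gives an explicit $\sigma^2_{k,K}$ such that
\[
\E\big|W_2^2(m,\mu)-\sigma_{k,K}^2\big|\le C\,\frac{\ln k}{k^2}
\]
uniformly in $K\ge k$. For the nodal set, and for the singularities with $K=k$, it equals respectively
\[
\frac{1}{128\pi^2}\,\frac{(\ln k)^2}{k^2}\qquad\text{and}\qquad \frac{11}{16\pi^2}\,\frac{(\ln k)^2}{k^2}.
\]

\item \textbf{(Non-Gaussian limit law)} Theorem \ref{t.law} shows that, for fixed $k/K$, the variable $\frac{k^2}{\ln k}(W_2^2-\E W_2^2)$ converges in law to an explicit multiple of $\sum_j (Z_j^2-1)/\lambda_j$. The $Z_j$ are independent standard Gaussians and the $\lambda_j$ are the non-zero Neumann eigenvalues of $\D$.

\item \textbf{(The optimal map)} Theorem \ref{t.map} shows that the optimal displacement is, to leading order, the electric field generated by the $4$-th chaotic component of the zero set.

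\item \textbf{(Linear cost and screening)} Theorem \ref{t.one} shows that $\E W_p(m,\mu)$ has order $\ln k/k$ for all $1\le p\le2$. In contrast, the positive and the negative singularities are at $W_1$-distance $O(1/k)$ from each other.
\end{enumerate}

The proofs combine two existing methods. One is the Wiener chaos expansion of nodal volumes, in the form given by Nourdin, Peccati and Rossi \cite{NPR19} and, for two wave-numbers, by Smutek \cite{Smu24}. The other is the linearisation of the transport problem proposed in \cite{CLPS14} and justified for independent points in \cite{AST19}. Linearisation usually needs a uniform bound on a smoothed density, and for the zero sets we use only second moments. We therefore linearise around a \emph{finite chaos truncation} of the nodal measure, which hypercontractivity controls uniformly. The rest of the measure is then treated in $L^2$.

\subsection{Notation}

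\begin{enumerate}[label=\textbf{N.\arabic*}]
\item $\D\subset\R^2$ is a compact convex set of area $1$, and $m$ is Lebesgue measure on $\D$. Other areas are reached by dilation. We fix an open disc $\B$ containing the closed $1$-neighbourhood of $\D$. The closed disc with centre $x$ and radius $s$ is $B(x,s)$.
\item The constants $C,c>0$, and those implicit in $O(\cdot)$, depend only on $\D$ unless stated otherwise. Further dependence is shown by subscripts. No constant depends on $k$ or $K$.
\item $\|X\|_p$ is the $L^p(\PP)$ norm of a random variable. For a matrix, $\|\cdot\|$ is the operator norm.
\item For probability measures $\alpha,\beta$ on $\D$, $W_p^p(\alpha,\beta)$ is the infimum of $\int|x-y|^p\,d\pi$ over their couplings $\pi$. We identify an absolutely continuous measure with its density.
\item We abbreviate
\[
\ell=\ln k,\quad \tau=\frac{\ell}{k^2},\quad \eta(z)=(1+k|z|)^{-1/2},\quad \Lambda(z)=1+\big|\ln|z|\big|,\quad \Phi(z)=-\frac{\ln|z|}{2\pi}.
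\]
\end{enumerate}

\subsection{Berry's random wave model and its nodal measures}

Let $3\le k\le K$, and let $f,g$ be independent centred Gaussian fields with covariances $J_0(k|x-y|)$ and $J_0(K|x-y|)$. Almost surely they are smooth, $\Delta f=-k^2f$ and $\Delta g=-K^2g$. Also, $0$ is a.s.\ a regular value of $f$ and of $(f,g)$ \cite[Chapter 6]{AW09}. To treat the two zero sets together, we let $K=\infty$ stand for the nodal set of $f$. In that case every term or coordinate involving $g$ or $1/K$ is to be deleted.

\begin{definition}
The nodal measure is
\[
\xi=\frac{4\pi}{kK}\sum_{x:\,f(x)=g(x)=0}\delta_x\quad(K<\infty),\qquad
\xi=\frac{2\sqrt2}{k}\,\mathcal H^1|_{\{f=0\}}\quad(K=\infty).
\]
We put $M=\xi(\D)$ and $\mu=M^{-1}\xi|_{\D}$, with $\mu=m$ if $M=0$.
\end{definition}

With these prefactors $\E\xi$ is Lebesgue measure.

\subsection{Outline of the Paper}

Section \ref{s.results} states the theorems, and Section \ref{s.related} compares them with earlier work. Section \ref{s.prel} collects the tools. The chaotic components of $\xi$ are studied in Section \ref{s.chaos}, and their Coulomb energy in Section \ref{s.energy}. Section \ref{s.pot} constructs a smooth potential, which Section \ref{s.lin} uses to linearise the cost. Section \ref{s.law} proves the limit law, and Section \ref{s.one} deals with the linear cost. The Appendix contains a Kac--Rice estimate.

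\section{Results}\label{s.results}

\subsection{Parameters}

For $3\le k\le K\le\infty$ and $r\in[0,1]$, define
\begin{align}
\sigma^2_{k,K}&=\frac1{128\pi^2}\left[\Big(\frac1{k^2}+\frac{36}{kK}+\frac1{K^2}\Big)(\ln k)^2+\frac{50}{kK}\Big((\ln k)^2-\ln^2(1+K-k)\Big)_+\right],\label{e.sigma}\\
\theta(r)&=1+36r+r^2+50\cdot\one_{\{r=1\}}.\label{e.theta}
\end{align}
The ratio of $\sigma^2_{k,K}$ to $(\ln k)^2/(128\pi^2k^2)$ always lies in $[1,88]$.

\subsection{Scaling result}

\begin{theorem}\label{t.cost}
For all $3\le k\le K\le\infty$,
\[
\E\big|W_2^2(m,\mu)-\sigma_{k,K}^2\big|\le C\,\frac{\ln k}{k^2}.
\]
In particular $W_2^2(m,\mu)/\sigma^2_{k,K}\to1$ in $L^1(\PP)$ as $k\to\infty$, uniformly in $K$.
\end{theorem}

If $K=k$, the mean number of singularities in $\D$ is $n=k^2/4\pi$, and $\sigma^2_{k,k}\sim\frac{11}{256\pi^3}(\ln n)^2/n$. If $K-k=k^\beta$ with $0\le\beta<1$, then $\sigma^2_{k,K}\sim\frac{88-50\beta^2}{128\pi^2}(\ln k)^2/k^2$.

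\subsection{Distributional result}

Let $0<\lambda_1\le\lambda_2\le\dots$ be the non-zero Neumann eigenvalues of $-\Delta$ on $\D$. Let $Z_1,Z_2,\dots$ be independent standard Gaussian variables.

\begin{theorem}\label{t.law}
Fix $r\in[0,1]$ and let $K=k/r$, so that $r=0$ corresponds to the nodal set. As $k\to\infty$,
\[
\frac{k^2}{\ln k}\Big(W_2^2(m,\mu)-\E W_2^2(m,\mu)\Big)\ \overset{d}{\longrightarrow}\ \frac{\theta(r)}{32\pi}\sum_{j\ge1}\frac{Z_j^2-1}{\lambda_j}.
\]
\end{theorem}

The series converges in $L^2(\PP)$ and is not constant. Hence the error in Theorem \ref{t.cost} cannot be improved, whatever deterministic centring is used.

\subsection{The optimal map}

Let $T:\D\to\D$ be the optimal (Brenier) map from $m$ to $\mu$. Let $F_4(x)\,dx$ be the $4$-th chaotic component of $\xi$. The density $F_4(x)$ is a quartic polynomial in the values and gradients of the waves at $x$; see Lemma \ref{l.chaos}.

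\begin{theorem}\label{t.map}
For all $3\le k\le K\le\infty$,
\[
\E\int_\D\Big|T(x)-x-\frac1{2\pi}\int_\D\frac{y-x}{|y-x|^2}F_4(y)\,dy\Big|^2dx\le C\,\frac{\ln k}{k^2}.
\]
\end{theorem}

\subsection{Linear cost and screening}

For $K<\infty$, the \emph{charge} $\sgn(x)$ of a singularity $x$ is the sign of $\det(\nabla f(x),\nabla g(x))$. Let $\mu^\pm$ be the empirical measure of the singularities in $\D$ with charge $\pm1$. If there are none, put $\mu^\pm=m$.

\begin{theorem}\label{t.one}
There is $k_0=k_0(\D)$ such that the following hold for $k_0\le k\le K\le\infty$.
\begin{enumerate}[label=(\roman*)]
\item For all $1\le p\le2$, we have $c\ln k/k\le\E W_p(m,\mu)\le C\ln k/k$.
\item If $K<\infty$, then $\E W_1(\mu^+,\mu^-)\le C(K^{-1}+k^{-2})$.
\end{enumerate}
\end{theorem}

\begin{remark}
We obtain the exact constant only for $p=2$, and the limit law only for a fixed ratio $k/K$. Exponents $p>2$ are not treated.
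\end{remark}

\section{Related Models and Results}\label{s.related}

\begin{enumerate}
\item \emph{(Independent points)} For $n$ independent uniform points, $\E W_2^2\sim\frac{\ln n}{4\pi n}$ \cite{AST19,AGT22}. See \cite{GHO23} for the error term and \cite{AGGT26} for other exponents. The analogue of Theorem \ref{t.map} is due to Ambrosio, Glaudo and Trevisan \cite{AGT19}. Convergence in law of the centred cost was conjectured for that model by Ledoux \cite{Led23}. Our argument does not cover it. We use the fact that, for waves, the fluctuations of the cost exceed the microscopic cost $k^{-2}$ by a factor $\ln k$.

\item \emph{(Hyperuniform processes)} For the zeros of Gaussian analytic functions, and for several determinantal processes, the Wasserstein distance has the order of the mean spacing \cite{ST06,GA24}. General criteria in terms of number variance or Coulomb energy are given in \cite{LY24,BDG24,HL24}; see also the survey \cite{LR25}. By Theorem \ref{t.one}, the signed singularities behave like these processes, while the unsigned ones are harder to match than independent points. That opposite charges screen each other was observed by Berry and Dennis \cite{BD00}.

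\item \emph{(Fluctuations of random waves)} The logarithmic variance of the nodal length and of the number of singularities was predicted in \cite{Ber02} and proved in \cite{NPR19}. For the nodal length on the sphere see \cite{Wig10}. The constant $\theta(r)$ is the one found for the variance of the two-energy count in \cite[Theorem 2.1]{Smu24}. We need a pointwise form of these computations, and derive it in Lemma \ref{l.four}. Observables whose second chaos does not cancel have much larger fluctuations \cite{GPS26}.

\item \emph{(Eigenfunctions)} Equidistribution of random nodal sets against test functions was studied by Zelditch \cite{Zel09}. Wasserstein bounds for the positive and negative parts of a deterministic eigenfunction, as in \cite{Muk21}, concern different measures.
\end{enumerate}

\section{Preliminaries}\label{s.prel}

\subsection{Wiener chaos}

We refer to \cite{Jan97,NP12} for this subsection. Let $\mathcal P_N$ be the sum of the Wiener chaoses of order at most $N$ generated by $(f,g)$. \emph{Hypercontractivity} states that
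\begin{equation}\label{e.hyp}
\|X\|_p\le(p-1)^{N/2}\|X\|_2,\qquad X\in\mathcal P_N,\quad p\ge2 .
\end{equation}
Hence all $L^p$ norms with $1\le p<\infty$ are equivalent on $\mathcal P_N$, which we use without comment.

The \emph{diagram formula} writes the expectation of a product of Wick monomials as a sum over the pairings of their factors in which no pair lies within one monomial. Each pairing contributes the product of the corresponding covariances. Joint cumulants are given by the connected pairings. The \emph{product formula} for multiple integrals is
\begin{equation}\label{e.prod}
I_q(a)I_{q'}(b)=\sum_{s}s!\binom qs\binom{q'}s I_{q+q'-2s}(a\,\widetilde\otimes_s\,b).
\end{equation}
Finally, the \emph{Fourth Moment Theorem} of Nualart and Peccati applies to a sequence in a fixed chaos whose variance converges. If its fourth cumulant tends to $0$, then it has a Gaussian limit.

\subsection{Chaos expansion of the nodal measures}

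For each $x$, the vector
\[
\mathbf J(x)=\big(f,\tfrac{\sqrt2}k\nabla f,\ g,\tfrac{\sqrt2}K\nabla g\big)(x)\in\R^6
\]
is standard Gaussian. Let $\Gamma(z)=\E[\mathbf J(z)\mathbf J(0)^{\mathsf T}]$. The decay of the Bessel functions gives
\begin{equation}\label{e.gamma}
\|\Gamma(z)\|\le\min(1,C\eta(z)).
\end{equation}
Let $Z$ be a $2\times2$ matrix, and $Z'$ a vector in $\R^2$, with independent standard Gaussian entries. For $\mathbf a=(a_0,a_1,a_2,b_0,b_1,b_2)$, put
\[
\Psi(\mathbf a)=
\begin{cases}
e^{-(a_0^2+b_0^2)/2}\;\E\Big|\det\Big(Z+\begin{pmatrix}a_1&a_2\\ b_1&b_2\end{pmatrix}\Big)\Big|,&K<\infty,\\[2mm]
e^{-a_0^2/2}\sqrt{2/\pi}\;\E|Z'+(a_1,a_2)|,&K=\infty.
\end{cases}
\]
Let $p_q(\mathbf a)=\langle A_q,\mathbf a^{\otimes q}\rangle$, with $A_q$ a symmetric tensor, be the term of degree $q$ in the Taylor series of $\Psi$. Let $F_q(x)$ be the Wick polynomial obtained from $p_q(\mathbf J(x))$ by replacing each power of a coordinate with the Hermite polynomial of the same degree. Then $F_0=1$, and $F_q=0$ for odd $q$.

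\begin{lemma}[\cite{NPR19,Smu24}]\label{l.chaos}
For every bounded Borel function $\varphi$ with bounded support, $\xi(\varphi)\in L^2(\PP)$, and its projection on the $q$-th chaos is $\int\varphi F_q$. Moreover $q!\,|A_q|^2\le C(q+1)$, and so
\begin{equation}\label{e.cov}
\big|\E F_q(x)F_q(y)\big|=q!\,\big|\langle A_q,\Gamma(x-y)^{\otimes q}A_q\rangle\big|\le C(q+1)\|\Gamma(x-y)\|^q .
\end{equation}
\end{lemma}

\begin{proof}
For indicators of rectangles, the expansion is proved in \cite[Lemma 3.3, Proposition 3.6]{NPR19} when $K\in\{k,\infty\}$, and in \cite[Lemmas 1.1 and 4.2]{Smu24} for all finite $K$. In our normalisation, its coefficients are the Hermite coefficients of $2\pi\,\delta_0\otimes\delta_0\otimes|\det|$, or of $2\,\delta_0\otimes|\cdot|$ when $K=\infty$. By the generating function of the Hermite polynomials, these are the Taylor coefficients of $\Psi$. Both $\xi(\varphi)$ and $\int\varphi F_q$ are $L^2$-continuous under bounded pointwise convergence of $\varphi$ on a fixed rectangle. The monotone class theorem then gives the general case.

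The degree $j$ component of $\delta_0$ has squared norm $H_j(0)^2/(2\pi j!)\le1$. The functions $|\det|$ and $|\cdot|$ are square integrable for the Gaussian measure. Summing over the degrees of the factors gives $q!\,|A_q|^2=\E F_q(x)^2\le C(q+1)$.
\end{proof}

We record some elementary bounds, valid for $y,y'\in\B$. The last two follow by separating the region $|x-y'|\le1/k$.
\begin{equation}\label{e.int}
\begin{aligned}
&\int_\B\eta(x-y)^4dx\le C\tau,&&\int_\B\eta(x-y)^6dx\le Ck^{-2},\\
&\int_\B\Lambda(x-y')\eta(x-y)^4dx\le C\ell\tau,\quad&&\int_\B\Lambda(x-y')\eta(x-y)^6dx\le C\tau .
\end{aligned}
\end{equation}

\subsection{Transport and the negative Sobolev norm}

For $h\in L^2(\D)$, define the seminorm
\[
\|h\|_*=\sup\Big\{\int_\D h\varphi:\ \int_\D\varphi=0,\ \|\nabla\varphi\|_{L^2(\D)}\le1\Big\}.
\]
It vanishes on constants. The \emph{Neumann potential} of $h$ is the mean-zero function $w\in H^1(\D)$ such that $\int_\D\nabla w\cdot\nabla\varphi=\int_\D h\varphi$ for all mean-zero $\varphi\in H^1(\D)$. If $e_j$ are the normalised Neumann eigenfunctions, then
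\[
\|h\|_*^2=\|\nabla w\|^2_{L^2(\D)}=\iint_{\D^2}G(x,y)h(x)h(y)\,dx\,dy,\qquad G=\sum_{j\ge1}\frac{e_j\otimes e_j}{\lambda_j}.
\]
For $t\le1$ the Neumann heat kernel is at most $Ct^{-1}e^{-c|x-y|^2/t}$ \cite[Theorem 3.2.9]{Dav89}. So each $e_j$ is bounded. Integrating in $t$, and using the spectral gap for $t\ge1$, we get
\begin{equation}\label{e.green}
|G(x,y)|\le C\Lambda(x-y).
\end{equation}
In particular $\sum_j\lambda_j^{-2}=\|G\|^2_{L^2(\D^2)}<\infty$. Since $\D$ is a Lipschitz domain, every mean-zero $\varphi\in H^1(\D)$ has an extension
\begin{equation}\label{e.ext}
\widetilde\varphi\in H_0^1(\B)\quad\text{with}\quad\|\nabla\widetilde\varphi\|_{L^2(\B)}\le C\|\nabla\varphi\|_{L^2(\D)} .
\end{equation}

\begin{lemma}[\cite{Loe06,Pey18}]\label{l.transport}
Let $\nu_0,\nu_1$ be bounded probability densities on $\D$.
\begin{enumerate}[label=(\alph*)]
\item If $\nu_0\ge1/2$, then $W_2^2(\nu_0,\nu_1)\le8\|\nu_0-\nu_1\|_*^2$.
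\item If $0<a\le\nu_0,\nu_1\le b$, then $b^{-1}\|\nu_0-\nu_1\|_*^2\le W_2^2(\nu_0,\nu_1)\le a^{-1}\|\nu_0-\nu_1\|_*^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (b) is \cite[Theorem 5.34]{San15}. For (a), the path $(1-t)\nu_0+t\nu_1$ has density at least $(1-t)/2$. By the Benamou--Brenier formula, its $W_2$-speed is at most $\sqrt{2/(1-t)}\,\|\nu_0-\nu_1\|_*$. Now integrate in $t$.
\end{proof}

\section{The chaotic components}\label{s.chaos}

\subsection{The 2nd and the 4th chaos}

Suppose that $a_2=b_2=0$, and put $P=a_0^2+b_0^2$ and $Q=a_1^2+b_1^2$. Conditioning on the first column of the matrix gives $\Psi=e^{-P/2}\sqrt{2/\pi}\,\E|Z'+(a_1,b_1)|$. The square of the last norm is a Poisson$(Q/2)$ mixture of $\chi^2_{2+2j}$ variables. Hence
\[
\Psi=e^{-P/2}e^{-Q/2}\big(1+\tfrac34Q+\tfrac{15}{64}Q^2+\cdots\big)=e^{-P/2}\big(1+\tfrac14Q-\tfrac1{64}Q^2+\cdots\big).
\]
On this subspace, therefore,
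\begin{equation}\label{e.p24}
p_2=-\tfrac12P+\tfrac14Q,\qquad p_4=\tfrac18P^2-\tfrac18PQ-\tfrac1{64}Q^2 .
\end{equation}

The next identity is the usual form of Berry's cancellation; compare \cite[Section 4]{NPR19}.

\begin{lemma}\label{l.two}
We have $F_2=\Delta S$, where $S=\frac{f^2}{4k^2}+\frac{g^2}{4K^2}$. Moreover,
\[
\E\Big(\int_\D F_2\Big)^2+\E\|F_2\|_*^2\le Ck^{-2}.
\]
\end{lemma}

\begin{proof}
The function $\Psi$ is unchanged if one orthogonal map is applied to both $(a_1,a_2)$ and $(b_1,b_2)$, or if one of these vectors changes sign. With \eqref{e.p24}, this gives $p_2=-\frac12P+\frac14(a_1^2+a_2^2+b_1^2+b_2^2)$. Thus
\[
F_2=\frac{|\nabla f|^2}{2k^2}-\frac{f^2}2+\frac{|\nabla g|^2}{2K^2}-\frac{g^2}2=\Delta S .
\]
By the divergence theorem and the trace inequality, both $|\int_\D F_2|$ and $\|F_2\|_*$ are at most $C\|\nabla S\|_{L^2(\D)}+C\|\nabla S\|_{L^2(\partial\D)}$. Finally, $\E|\nabla S(x)|^2\le Ck^{-2}$.
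\end{proof}

\begin{lemma}\label{l.four}
Let $c_4(z)=\E F_4(z)F_4(0)$. For $s=|z|\ge1/k$,
\[
c_4(z)=\frac1{64\pi^2s^2}\Big(\frac1{k^2}+\frac{36}{kK}+\frac1{K^2}+\frac{50\cos(2(K-k)s)}{kK}\Big)+\frac1{k^2s^2}\sum_\omega\beta_\omega e^{i\omega s}+O\big((ks)^{-3}\big).
\]
The sum has at most ten terms, each with $|\omega|\ge2k$ and $|\beta_\omega|\le C$.
\end{lemma}

\begin{proof}
By isotropy we may take $z=(s,0)$. Put
\[
\begin{aligned}
v_1&=\bar v_2=(1,i\sqrt2,0,0,0,0),&\gamma_1&=\bar\gamma_2=(2\pi ks)^{-1/2}e^{i(ks-\pi/4)},\\
v_3&=\bar v_4=(0,0,0,1,i\sqrt2,0),&\gamma_3&=\bar\gamma_4=(2\pi Ks)^{-1/2}e^{i(Ks-\pi/4)}.
\end{aligned}
\]
The expansion $J_0(t)=\sqrt{2/\pi t}\,\cos(t-\pi/4)+O(t^{-3/2})$, and its analogues for $J_0'$ and $J_0''$, give
\[
\Gamma(z)=\sum_{n=1}^4\gamma_nv_n\bar v_n^{\mathsf T}+O\big((ks)^{-3/2}\big).
\]
Write $p_4(\sum_n\alpha_nv_n)=\sum_{|\mathbf j|=4}d_{\mathbf j}\alpha^{\mathbf j}$. The tensor $A_4$ is real, and $\langle A_4,v^{\otimes\mathbf j}\rangle=\mathbf j!\,d_{\mathbf j}/4!$. So the identity in \eqref{e.cov} yields
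\[
c_4(z)=\sum_{|\mathbf j|=4}\mathbf j!\,|d_{\mathbf j}|^2\gamma^{\mathbf j}+O\big((ks)^{-3}\big).
\]
The coefficients are found from \eqref{e.p24}, with
\[
P=(\alpha_1+\alpha_2)^2+(\alpha_3+\alpha_4)^2,\qquad Q=-2(\alpha_1-\alpha_2)^2-2(\alpha_3-\alpha_4)^2 .
\]
They vanish unless $j_1-j_2$ and $j_3-j_4$ are even. The term $\mathbf j$ oscillates with frequency $(j_1-j_2)k+(j_3-j_4)K$. This has modulus at least $2k$, except possibly for the five terms
\[
d_{2200}=d_{0022}=\tfrac34-\tfrac12-\tfrac38=-\tfrac18,\quad d_{1111}=1-2-\tfrac12=-\tfrac32,\quad d_{2002}=d_{0220}=\tfrac14+\tfrac12-\tfrac18=\tfrac58 .
\]
These five give the displayed main term. The remaining frequencies are $\pm2k$, $\pm4k$, $\pm2K$, $\pm4K$ and $\pm2(k+K)$.
\end{proof}

\subsection{The higher chaoses}

The following local bound is proved in the Appendix.

\begin{lemma}\label{l.local}
For $x\in\R^2$ and $X\in\mathcal P_N$, we have $\E\big[X^2\,\xi(B(x,1/k))^2\big]\le C_Nk^{-4}\,\E X^2$.
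\end{lemma}

As in \cite{ORW08,NPR19}, we treat nearby and distant pairs of cells separately. By \eqref{e.gamma}, there is an absolute constant $R_0$ with the following property: if $k|x-x'|\ge R_0$, then $\|\Gamma(y-y')\|\le1/2$ for all $y\in B(x,1/k)$ and $y'\in B(x',1/k)$. We call such $x,x'$ \emph{distant}. For even $N\ge4$, define the signed measure
\[
\xi^{>N}=\xi-\sum_{q\le N}F_q(x)\,dx .
\]

\begin{lemma}\label{l.tail}
There are numbers $\delta_N\le C$, depending only on $N$ and $r=k/K$, such that
\[
\big|\E\,\xi^{>N}(V)\,\xi^{>N}(V')\big|\le\delta_N\,k^{-4}\eta(x-x')^6
\]
for all convex sets $V\subset B(x,1/k)$ and $V'\subset B(x',1/k)$. For fixed $r$, $\delta_N\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
By scaling, the best constant depends only on $N$ and $r$. If $x,x'$ are distant, \eqref{e.cov} bounds the left side by $Ck^{-4}\eta(x-x')^6\sum_{q>N}(q+1)2^{-q}$.

If they are not distant, then $\eta(x-x')\ge c$. We use the Cauchy--Schwarz inequality and the bound $\|\xi^{>N}(V)\|_2\le\|\xi(V)\|_2\le Ck^{-2}$ from Lemma \ref{l.local}. It remains to see that $\|\xi^{>N}(V)\|_2\to0$ uniformly in $V$ when $k,K,x$ are fixed. If the symmetric difference of $V_n$ and $V$ has area tending to $0$, then $\xi(V_n)\to\xi(V)$ in $L^1$. The convergence also holds in $L^2$, by domination by $\xi(B(x,1/k))$. By Blaschke's selection theorem, the variables $\xi(V)$ thus form a relatively compact subset of $L^2(\PP)$. On such a set the chaos expansion converges uniformly.
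\end{proof}

Let $\{x_i\}$ be a maximal $1/k$-separated subset of $\D$, and let $V_i\subset\D$ be its Voronoi cells. There are at most $Ck^2$ cells. Each is convex, lies in $B(x_i,1/k)$, and has area at least $ck^{-2}$ because $\D$ is convex. Let $\Pi$ be the operator that spreads the mass of a measure on each $V_i$ uniformly over $V_i$. Then
\begin{equation}\label{e.pi}
W_2(\mu,\Pi\mu)\le2/k,\qquad\|\Pi h-h\|_*\le Ck^{-1}\|h\|_{L^2(\D)} .
\end{equation}
The second bound is dual to the Poincar\'e inequality on the convex cells. By Lemma \ref{l.tail}, the density $\Pi\xi^{>N}$ has covariance at most $C\delta_N\eta(x-y)^6$ in absolute value. So \eqref{e.int} and \eqref{e.green} give
\begin{equation}\label{e.rest}
\E\|\Pi\xi^{>N}\|_*^2\le C\delta_N\tau,\qquad \E\,\xi^{>N}(\D)^2\le Ck^{-2}.
\end{equation}
Finally, write $M-1=\int_\D F_2+\xi^{>4}(\D)+\int_\D F_4$. The first two terms have second moment $O(k^{-2})$. The third has second moment $O(\tau)$ and fourth moment $O(\tau^2)$. Therefore
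\begin{equation}\label{e.mass}
\E(M-1)^2\le C\tau,\qquad\PP(|M-1|>1/2)\le Ck^{-2}.
\end{equation}

\section{Asymptotic Coulomb energy}\label{s.energy}

\begin{lemma}\label{l.mean}
We have $\E\|F_4\|_*^2=\sigma^2_{k,K}+O(\tau)$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We reduce to a one-dimensional integral. Let $d_x=\dist(x,\partial\D)>0$. The function $y\mapsto G(x,y)-\Phi(x-y)-|x-y|^2/4$ is harmonic inside $\D$. By \eqref{e.green}, it is $O(1+|\ln d_x|)$ for $|x-y|\ge d_x/2$. By the maximum principle, the same bound holds for all $y$. This bound is integrable in $x$, and $|c_4|\le C\eta^4$. Hence
\[
\E\|F_4\|_*^2=\int\Phi(z)\,c_4(z)\,\mathrm{area}(\D\cap(\D+z))\,dz+O(\tau).
\]
The area differs from $\one_{\{|z|\le1\}}$ by $O(|z|)$, and both have bounded support. Replacing one by the other costs $O(k^{-2})$. The disc $|z|\le1/k$ contributes $O(\tau)$. Thus
\begin{equation}\label{e.radial}
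\E\|F_4\|_*^2=\int_{1/k}^1\ln(1/s)\,c_4((s,0))\,s\,ds+O(\tau).
\end{equation}

\textbf{Step 2.} We claim that, uniformly in $\omega\ge0$,
\begin{equation}\label{e.osc}
\int_{1/k}^1\frac{\ln(1/s)}s\,e^{i\omega s}\,ds=\tfrac12\big(\ell^2-\ln^2(1+\omega)\big)_++O(\ell).
\end{equation}
Let $t=\max(1/k,1/(1+\omega))$. If $t>1/k$, replacing $e^{i\omega s}$ by $1$ on $[1/k,t]$ costs at most $\omega t\ell\le\ell$ and produces the main term. If $t=1/k$, the main term is zero. The integral over $[t,1]$ is $O(1)$ when $\omega\le1$. When $\omega\ge1$, it is $O(\ell/(t\omega))=O(\ell)$, because $\ln(1/s)/s$ is decreasing. This proves \eqref{e.osc}.

Now insert Lemma \ref{l.four} into \eqref{e.radial}. The frequencies $|\omega|\ge2k$ and the error term contribute $O(\tau)$. For $\omega=2(K-k)$, replacing $\omega$ by $\omega/2$ on the right of \eqref{e.osc} changes it by $O(\ell)$. What remains is \eqref{e.sigma}.
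\end{proof}

\begin{lemma}\label{l.var}
Let $4\le q\le q'$ be even, and let $\kappa$ be a kernel on $\D^2$ with $|\kappa(x,y)|\le L\Lambda(x-y)$. Then
\[
\Var\iint_{\D^2}\kappa(x,y)F_q(x)F_{q'}(y)\,dx\,dy\le
\begin{cases}
C\tau^2\|\kappa\|^2_{L^2(\D^2)}+CL^2k^{-4},&q'=4,\\
C_{q'}L^2k^{-4}\ell,&q'\ge6 .
\end{cases}
\]
\end{lemma}

\begin{proof}
Apply the diagram formula to the covariance of $F_q(x)F_{q'}(y)$ and $F_q(x')F_{q'}(y')$. Put
\[
\sA=\eta(x-y)\eta(x'-y'),\qquad \sB=\eta(x-x')\eta(y-y'),\qquad \sC=\eta(x-y')\eta(x'-y).
\]
Comparing degrees, a diagram has as many edges $xy$ as $x'y'$, and as many edges $xy'$ as $x'y$. By \eqref{e.gamma}, its contribution is therefore at most $C_{q'}$ times the weight
\begin{equation}\label{e.weight}
\sA^a\sB^b\sC^c\,\eta(y-y')^{q'-q},\qquad a+b+c=q .
\end{equation}
When $q=q'$, the diagrams with $a=q$ cancel in the covariance.

Since $\eta(z)\le(k|z|)^{-1/2}$, for $z\in\{x,y\}$ and $z'\in\{x',y'\}$ we have
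\begin{equation}\label{e.tree}
\int_{\D^4}\Lambda(x-y)\Lambda(x'-y')\,\sA^3\,\eta(z-z')^2\le Ck^{-3/2}\,k^{-3/2}\,k^{-1}=Ck^{-4}.
\end{equation}
By the arithmetic--geometric mean inequality, \eqref{e.tree} also holds with $\sB$ or $\sC$ in place of $\eta(z-z')^2$.

If $q=q'$, then $a<q$, and \eqref{e.weight} is at most $\sA^3(\sB+\sC)+\sB^q+\sC^q$. The first term is covered by \eqref{e.tree}. By Schur's test and \eqref{e.int}, the other two contribute at most $C\tau^2\|\kappa\|^2_{L^2}$ if $q=4$, and at most $Ck^{-4}\|\kappa\|^2_{L^2}$ if $q\ge6$.

If $q<q'$, then \eqref{e.weight} is at most $(\sA^4+\sB^4+\sC^4)\,\eta(y-y')^2$. The first term is again covered by \eqref{e.tree}. By Schur's test, the second contributes at most $CL^2\tau k^{-2}$. In the third we integrate first in $x$ and $x'$, using \eqref{e.int}. This gives at most $CL^2(\ell\tau)^2k^{-1}\le CL^2k^{-4}$.
\end{proof}

\section{The regularised potential}\label{s.pot}

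In this section and the next, $N\ge4$ is even and $k\ge k_0(N,\D)$ is large. Put
\[
F=F_4+F_6+\dots+F_N,\qquad U=\Phi*(F\one_\D).
\]
By \eqref{e.cov}, the covariance of $F$ is at most $C\eta^4+C_N\eta^6$ in absolute value. For $k\ge k_0$, Schur's test and \eqref{e.int} give
\begin{equation}\label{e.schur}
\E\Big(\int_\D\varphi F\Big)^2\le C\tau\|\varphi\|^2_{L^2(\D)},
\end{equation}
with $C$ independent of $N$.

Let $H=k^{-1}\exp(\ell^{1/3})$ and $\D_H=\{x\in\D:\dist(x,\partial\D)>H\}$. Fix a smooth radial probability density $\chi$ supported in the unit disc. Put $\chi_H=H^{-2}\chi(\cdot/H)$ and $\Phi_H=\Phi*\chi_H$. By Newton's theorem and scaling,
\[
|\Phi_H|\le C\Lambda,\qquad |\nabla\Phi(z)-\nabla\Phi_H(z)|\le\frac{\one_{\{|z|\le H\}}}{|z|},\qquad|\nabla^j\Phi_H(z)|\le\frac C{(H+|z|)^{j}}\quad(1\le j\le4).
\]
Define
\[
h=\chi_H*(F\one_{\D_H}),\qquad u=\Phi*h-\int_\D\Phi*h,\qquad\Theta=\sup_\D\|\nabla^2u\| .
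\]
Then $h$ is supported in $\D$, $-\Delta u=h$, and $\int_\D u=0$. For $y\in\B$ we can write
\begin{equation}\label{e.kernel}
u(y)=\int_\D\kappa(x,y)F(x)\,dx,\qquad\kappa\text{ bounded},\quad|\kappa(x,y)|\le C\Lambda(x-y).
\end{equation}
Let $w$ be the Neumann potential of $h$. We will use the Sobolev inequality on a square $R$ of side $H$:
\begin{equation}\label{e.sob}
\sup_R|v|^2\le C\sum_{j=0}^2H^{2j-2}\int_R|\nabla^jv|^2 .
\end{equation}

\begin{lemma}\label{l.pot}
The following estimates hold.
\begin{enumerate}[label=(\alph*)]
\item For $x\in\B$ and $j=2,3,4$,
\[
\E u(x)^2\le C\tau,\qquad\E|\nabla u(x)|^2+\E|\nabla U(x)|^2\le C_N\ell\tau,\qquad\E|\nabla^ju(x)|^2\le C\tau H^{2-2j}.
\]
\item $\E\|\nabla U-\nabla u\|^2_{L^2(\B)}+\E\|F-h\|_*^2\le C_Nk^{-2}\ell^{2/3}$, and $\E\|F\|_*^2+\E\|h\|_*^2\le C_N\ell\tau$.
\item $\E\|\nabla w-\nabla u\|^2_{L^2(\D)}\le C\tau$.
\item $\PP(\Theta>\ell^{-2})\le k^{-2}$.
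\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first and third bounds follow from \eqref{e.schur}. For the second, note that
\begin{equation}\label{e.riesz}
\int_{|y|\le t}\frac{dy}{|y|\,|y+z|}\le C\ln\frac{4t}{|z|},\qquad|z|\le2t .
\end{equation}
Suppose that $t\ge1/k$, that $|\psi(z)|\le|z|^{-1}\one_{\{|z|\le t\}}$, and that $A\subset\D$. Then for every $x$,
\begin{equation}\label{e.short}
\E|\psi*(F\one_A)(x)|^2\le C_N\int_{|z|\le2t}\eta(z)^4\ln\frac{4t}{|z|}\,dz\le C_Nk^{-2}\ln^2(4kt).
\end{equation}
Take $t=\diam\B$.

(b) We have $\nabla U-\nabla u=(\nabla\Phi-\nabla\Phi_H)*(F\one_{\D_H})+\nabla\Phi*(F\one_{\D\setminus\D_H})$. For the first term, use \eqref{e.short} with $t=H$. By \eqref{e.riesz} and \eqref{e.int}, the second term has expected squared $L^2(\B)$ norm at most
\[
C_N\iint_{(\D\setminus\D_H)^2}\Lambda(y-y')\,\eta(y-y')^4\,dy\,dy'\le C_NH\ell\tau\le C_Nk^{-2}.
\]
For mean-zero $\varphi$ with extension \eqref{e.ext}, we have $\int_\D(F-h)\varphi=\int_\B(\nabla U-\nabla u)\cdot\nabla\widetilde\varphi$. This gives the bound on $\|F-h\|_*$. The bound on $\|F\|_*$ follows from \eqref{e.int} and \eqref{e.green}, and that on $\|h\|_*$ from the triangle inequality.

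(c) In the same way,
\[
\int_\D(\nabla w-\nabla u)\cdot\nabla\varphi=\int_{\B\setminus\D}\nabla u\cdot\nabla\widetilde\varphi .
\]
Taking $\varphi=w-u$ gives $\|\nabla w-\nabla u\|_{L^2(\D)}\le C\|\nabla u\|_{L^2(\B\setminus\D)}$. For $x\notin\D$, \eqref{e.schur} gives
\begin{equation}\label{e.out}
\E|\nabla u(x)|^2\le C\tau\int_\D|x-y|^{-2}dy .
\end{equation}
The integral is $O(1+|\ln\dist(x,\D)|)$, which is integrable over $\B\setminus\D$.

(d) Apply \eqref{e.sob} to $\nabla^2u$ on a square $R$ that meets $\D$. By (a), \eqref{e.hyp} and Minkowski's inequality, the $L^p(\PP)$ norm of $\sup_R|\nabla^2u|^2$ is at most
\[
C_Np^N\tau H^{-2}=C_Np^N\ell\,e^{-2\ell^{1/3}}.
\]
Markov's inequality with $p=\ell$ shows that this supremum exceeds $\ell^{-4}$ with probability at most $k^{-5}$, once $k$ is large. At most $Ck^2$ squares cover $\D$.
\end{proof}

The next lemma shows that the pairing of $u$ with $\xi$ comes almost entirely from $F$. A direct use of the Cauchy--Schwarz inequality would give only $k^{-2}\ell^{3/2}$, which is larger than the fluctuations of the cost.

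\begin{lemma}\label{l.cross}
We have $\big\|\int_\D u\,d\xi-\int_\D uF\big\|_2\le C_Nk^{-2}\sqrt\ell$.
\end{lemma}

\begin{proof}
Let $\zeta=\xi^{>N+4}$. Since $\int_\D u=0$, the variable in question is
\[
\int_\D uF_2+\int_\D u\,(F_{N+2}+F_{N+4})+\sum_iY_i,\qquad Y_i=\int_{V_i}u\,d\zeta .
\]

\textbf{Step 1.} By Lemma \ref{l.two} and Green's identity,
\[
\int_\D uF_2=\int_{\partial\D}(u\,\partial_nS-S\,\partial_nu)+\int_\D S\,\Delta u .
\]
We have $\|S(x)\|_4\le Ck^{-2}$ and $\|\nabla S(x)\|_4\le Ck^{-1}$. By Lemma \ref{l.pot}(a), the $L^2(\PP)$ norm of this term is at most $C_Nk^{-2}\sqrt\ell$. The second term is centred, by orthogonality of the chaoses. It obeys the same bound by \eqref{e.kernel} and Lemma \ref{l.var}.

It remains to prove that
\begin{equation}\label{e.YY}
|\E Y_iY_j|\le C_N\tau k^{-4}\eta(x_i-x_j)^6,
\end{equation}
since the sum of the right side over $i,j$ is at most $C_N\tau k^{-2}$.

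\textbf{Step 2.} We have $|Y_i|\le\sup_{V_i}|u|\cdot\big(\xi(V_i)+\sum_{q\le N+4}\int_{V_i}|F_q|\big)$. Bound the supremum by \eqref{e.sob}, on a square containing $V_i$. Then apply Lemma \ref{l.local} to the components of $\nabla^ju(x)$, $j\le2$. Together with Lemma \ref{l.pot}(a), this gives $\E Y_i^2\le C_N\tau k^{-4}$. So \eqref{e.YY} holds when $x_i,x_j$ are not distant.

\textbf{Step 3.} Let $x_i,x_j$ be distant. Take $y\in V_i$, $y'\in V_j$ and $q,q'\ge N+6$, and put $\gamma=\|\Gamma(y-y')\|\le1/2$. Apply \eqref{e.prod} to $F_q(y)F_{q'}(y')$. The $s$-th contraction has norm at most $\gamma^s|A_q||A_{q'}|$. A term lies in $\mathcal P_{2N}$ only if $s\ge(q+q')/2-N$. In that case $q-s\le2N$ and $q'-s\le2N$, so its coefficient is at most $\sqrt{q!\,q'!}\,(qq')^{2N}$. By Lemma \ref{l.chaos}, for $X\in\mathcal P_{2N}$,
\begin{equation}\label{e.double}
\sum_{q,q'\ge N+6}\big|\E[XF_q(y)F_{q'}(y')]\big|\le C_N\|X\|_2\sum_{q,q'\ge N+6}(qq')^{2N+1}\gamma^{\frac{q+q'}2-N}\le C_N\|X\|_2\,\gamma^6 .
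\end{equation}

By \eqref{e.kernel}, $Y_iY_j$ is an integral of variables $X\zeta(\varphi)\zeta(\varphi')$, where $X=F(x)F(x')\in\mathcal P_{2N}$ and $\varphi,\varphi'$ are bounded and supported in $V_i,V_j$. By Lemma \ref{l.local}, $X\zeta(\varphi)\in L^2(\PP)$. Under the expectation we may therefore expand first $\zeta(\varphi')$, and then $\zeta(\varphi)$, into chaoses. By \eqref{e.double} and Fubini's theorem,
\[
\E Y_iY_j=\sum_{q,q'\ge N+6}\ \iint_{V_i\times V_j}\E\big[u(y)u(y')F_q(y)F_{q'}(y')\big]\,dy\,dy' .
\]
Since $\|u(y)u(y')\|_2\le C_N\tau$, another use of \eqref{e.double} proves \eqref{e.YY}.
\end{proof}

\section{Linearisation of the cost}\label{s.lin}

The following deterministic lemma is a form of the stability and quasi-orthogonality arguments of \cite{AGT19,GHO23}. For a probability measure $\beta$ on $\D$, define
\[
\mathcal L(\beta)=2\int u\,d\beta-\int_\D|\nabla u|^2,\qquad \mathcal E(\beta)^2=\inf_\pi\int|y-x-\nabla u(x)|^2\,d\pi(x,y),
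\]
where $\pi$ ranges over the couplings of $m$ and $\beta$.

\begin{lemma}\label{l.square}
We have $|\mathcal E(\beta)-\mathcal E(\beta')|\le W_2(\beta,\beta')$. If $\Theta\le1$, then
\begin{equation}\label{e.square}
\big|W_2^2(m,\beta)-\mathcal L(\beta)-\mathcal E(\beta)^2\big|\le\Theta\,W_2^2(m,\beta),
\end{equation}
and the $W_2$-optimal coupling $\pi$ of $m$ and $\beta$ satisfies
\begin{equation}\label{e.stab}
\int|y-x-\nabla u(x)|^2\,d\pi\le\mathcal E(\beta)^2+2\Theta\,W_2^2(m,\beta).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows by gluing couplings. Since $\D$ is convex,
\[
|u(y)-u(x)-\nabla u(x)\cdot(y-x)|\le\tfrac12\Theta|y-x|^2,\qquad x,y\in\D .
\]
Expand the square and use $\int_\D u=0$. For every coupling $\pi$ we obtain
\[
(1-\Theta)\int|y-x|^2d\pi\le\mathcal L(\beta)+\int|y-x-\nabla u(x)|^2d\pi\le(1+\Theta)\int|y-x|^2d\pi .
\]
Minimising over $\pi$ gives \eqref{e.square}. The upper bound for the optimal $\pi$, combined with \eqref{e.square}, gives \eqref{e.stab}.
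\end{proof}

\begin{lemma}\label{l.lin}
For $k\ge k_0(N,\D)$,
\[
\E\big|W_2^2(m,\mu)-\|F\|_*^2\big|\le C\sqrt{\delta_N}\,\tau+C_Nk^{-2}\ell^{5/6}.
\]
\end{lemma}

\begin{proof}
Call a random variable \emph{negligible} if its $L^1(\PP)$ norm is at most $C_Nk^{-2}\ell^{5/6}$. Put $\varepsilon=\ell^{-2}$ and
\[
\Omega=\{\Theta\le\varepsilon\}\cap\{|M-1|\le1/2\}.
\]
By \eqref{e.mass} and Lemma \ref{l.pot}(d), $\PP(\Omega^c)\le Ck^{-2}$. We have $W_2\le\diam\D$, and $\|F\|_*^2$ has $L^2(\PP)$ norm at most $C_N\ell\tau$. So the contribution of $\Omega^c$ is negligible. On $\Omega$, the function
\[
\nu=1+h-\int_\D h
\]
is a probability density on $\D$ with $|\nu-1|\le4\varepsilon$.

\textbf{Step 1.} We bound $d=W_2(\mu,\nu)$. By \eqref{e.pi} and Lemma \ref{l.transport}(a), on $\Omega$,
\[
d\le\frac2k+\frac{\sqrt8}M\|\Pi\xi-Mh\|_*\le\frac2k+C\|\Pi\xi-h\|_*+C|M-1|\,\|h\|_* .
\]
On $\Omega$ we have $(M-1)^2\le|M-1|$. By the Cauchy--Schwarz inequality and \eqref{e.mass}, the last term has second moment at most $C_N\sqrt\tau\,\ell\tau\le C_Nk^{-2}$ there. Next,
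\[
\Pi\xi-h=1+F_2+(F-h)+(\Pi-\mathrm{id})(F_2+F)+\Pi\xi^{>N}.
\]
We apply Lemma \ref{l.two}, Lemma \ref{l.pot}(b), \eqref{e.pi} and \eqref{e.rest} to the four non-constant terms. This gives
\begin{equation}\label{e.d}
\E[d^2\one_\Omega]\le C\delta_N\tau+C_Nk^{-2}\ell^{2/3}.
\end{equation}

\textbf{Step 2.} On $\Omega$, Lemma \ref{l.transport}(b) gives
\begin{equation}\label{e.nu}
W_2^2(m,\nu)=(1+O(\varepsilon))\|h\|_*^2 .
\end{equation}
Since $\int u\,d\nu=\int_\D uh=\int_\D\nabla u\cdot\nabla w$, we have $\mathcal L(\nu)=\|h\|_*^2-\|\nabla w-\nabla u\|^2_{L^2(\D)}$. Hence \eqref{e.square} gives
\[
\mathcal E(\nu)^2\le\|\nabla w-\nabla u\|^2_{L^2(\D)}+C\varepsilon\|h\|_*^2 .
\]
By Lemma \ref{l.pot}(b), $\E[\varepsilon\|h\|_*^2]\le C_Nk^{-2}$. With Lemma \ref{l.pot}(c), we obtain for $k\ge k_0$
\begin{equation}\label{e.Enu}
\E[\mathcal E(\nu)^2\one_\Omega]\le C\tau .
\end{equation}

\textbf{Step 3.} Subtract \eqref{e.square} for $\nu$ from \eqref{e.square} for $\mu$. Use \eqref{e.nu}, the bound $|\mathcal E(\mu)-\mathcal E(\nu)|\le d$, and $W_2^2(m,\mu)\le C\|h\|_*^2+2d^2$. On $\Omega$ this yields
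\begin{equation}\label{e.main}
\Big|W_2^2(m,\mu)-\|h\|_*^2-2\int u\,d(\mu-\nu)\Big|\le C\big(d^2+d\,\mathcal E(\nu)+\varepsilon\|h\|_*^2\big).
\end{equation}
By \eqref{e.d} and \eqref{e.Enu}, the right side has expectation at most $C\sqrt{\delta_N}\,\tau+C_Nk^{-2}\ell^{5/6}$ on $\Omega$.

\textbf{Step 4.} Let $Y=\int_\D u\,d\xi$, so that $\int u\,d\mu=Y/M$ on $\Omega$. Since $|\int_\D uF|\le\|\nabla u\|_{L^2(\D)}\|F\|_*$, Lemmas \ref{l.pot} and \ref{l.cross} give $\|Y\|_2\le C_N\ell\tau$. By \eqref{e.mass}, $(M^{-1}-1)Y\one_\Omega$ is negligible. By Lemma \ref{l.cross}, so is $Y-\int_\D uF$. In \eqref{e.main} we may thus replace $\int u\,d(\mu-\nu)$ by $\int_\D u(F-h)$. Finally,
\[
\|h\|_*^2+2\int_\D u(F-h)=\|F\|_*^2-\|F-h\|_*^2-2\int_\D(w-u)(F-h).
\]
The last integral is at most $\|\nabla w-\nabla u\|_{L^2(\D)}\|F-h\|_*$ in absolute value. By Lemma \ref{l.pot}(b) and (c), the last two terms are negligible.
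\end{proof}

\begin{proof}[Proof of Theorem \ref{t.cost}]
Take $N=4$. For large $k$, Lemma \ref{l.lin} gives $\E|W_2^2(m,\mu)-\|F_4\|_*^2|\le C\tau$. Lemma \ref{l.var} with $\kappa=G$ gives $\Var\|F_4\|_*^2\le C\tau^2$, and Lemma \ref{l.mean} gives the mean. For bounded $k$ the claim holds after enlarging $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.map}]
Take $N=4$, so that the field in the statement is $\nabla U$. By \eqref{e.short}, we may assume that $k$ is large. On $\Omega$, \eqref{e.stab} gives
\[
\int_\D|T(x)-x-\nabla u(x)|^2dx\le2\mathcal E(\nu)^2+2d^2+2\varepsilon W_2^2(m,\mu).
\]
By \eqref{e.d}, \eqref{e.Enu} and Theorem \ref{t.cost}, the right side has expectation $O(\tau)$ on $\Omega$. Lemma \ref{l.pot}(b) lets us replace $\nabla u$ by $\nabla U$. On $\Omega^c$, the integral in the statement is at most $C+2\|\nabla U\|^2_{L^2(\D)}$. By the Cauchy--Schwarz inequality, this contributes $O(k^{-2})$.
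\end{proof}

\section{Convergence in distribution}\label{s.law}

In this section $r=k/K$ is fixed, and implicit constants may depend on it. The first lemma is a version of the white noise limits of \cite{NPV23,Smu24}. We include the short proof for the test functions that we need.

\begin{lemma}\label{l.clt}
For $\varphi\in L^2(\D)$, the variable $\tau^{-1/2}\int_\D\varphi F_4$ converges in law, and with its variance, to a centred Gaussian with variance $\frac{\theta(r)}{32\pi}\|\varphi\|^2_{L^2(\D)}$.
\end{lemma}

\begin{proof}
By \eqref{e.schur}, we may assume that $\varphi$ is smooth and compactly supported inside $\D$. Then $\int\varphi(x)\varphi(x+z)\,dx=\|\varphi\|_{L^2}^2+O_\varphi(|z|)$. So the variance of $\int\varphi F_4$ is
\[
\|\varphi\|^2_{L^2}\int_{1/k\le|z|\le1}c_4(z)\,dz+O_\varphi(k^{-2}).
\]
For fixed $r$, every non-zero frequency in Lemma \ref{l.four} is a fixed multiple of $k$, and so contributes $O(k^{-2})$. Hence the integral equals $\frac{\theta(r)}{32\pi}\tau+O(k^{-2})$.

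The fourth cumulant is a sum over connected diagrams. Their weights are $\sA^a\sB^b\sC^c$, with $a+b+c=4$ and at least two non-zero exponents. Such a weight is at most the cube of the largest of $\sA,\sB,\sC$ times the second largest. By \eqref{e.tree}, after relabelling the points, the cumulant is $O_\varphi(k^{-4})=o(\tau^2)$. The Fourth Moment Theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.law}]
Write $\langle X\rangle=X-\E X$.

\textbf{Step 1.} We have $\|F\|_*^2=\sum_{q,q'}\iint G\,F_qF_{q'}$. By Lemma \ref{l.var}, every term with $(q,q')\ne(4,4)$ has variance $o(\tau^2)$. So Lemma \ref{l.lin} gives, for each $N$,
\[
\limsup_{k\to\infty}\ \tau^{-1}\,\E\big|\langle W_2^2(m,\mu)\rangle-\langle\|F_4\|_*^2\rangle\big|\le C\sqrt{\delta_N}.
\]
The left side does not depend on $N$. By Lemma \ref{l.tail}, it is zero.

\textbf{Step 2.} Let $X_j=\tau^{-1/2}\int_\D e_jF_4$. By Lemma \ref{l.clt} and the Cram\'er--Wold device, for each $J$,
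\[
\sum_{j\le J}\frac{\langle X_j^2\rangle}{\lambda_j}\ \overset d\longrightarrow\ \frac{\theta(r)}{32\pi}\sum_{j\le J}\frac{Z_j^2-1}{\lambda_j}.
\]
The kernel $G-\sum_{j\le J}e_j\otimes e_j/\lambda_j$ is bounded by $C_J\Lambda$. Applying Lemma \ref{l.var} to it gives
\[
\limsup_{k\to\infty}\ \E\Big(\tau^{-1}\langle\|F_4\|_*^2\rangle-\sum_{j\le J}\frac{\langle X_j^2\rangle}{\lambda_j}\Big)^2\le C\sum_{j>J}\lambda_j^{-2}.
\]
Letting $J\to\infty$ completes the proof.
\end{proof}

\section{The linear cost}\label{s.one}

\begin{proof}[Proof of Theorem \ref{t.one}(i)]
Since $W_1\le W_p\le W_2$, it suffices by Theorem \ref{t.cost} to bound $\E W_1$ from below. As in \cite{AST19}, we use a Lipschitz truncation of the potential. Take $N=4$. By Lemma \ref{l.pot}(a) and \eqref{e.out},
\[
\E\|\nabla u\|^4_{L^4(\R^2)}\le C(\ell\tau)^2 .
\]
Let $L>0$. The function $u$ is $CL$-Lipschitz on the set where the Hardy--Littlewood maximal function of $|\nabla u|$ is at most $L$. The complement of this set has area at most $CL^{-4}\|\nabla u\|_{L^4}^4$. Let $v$ be a $CL$-Lipschitz extension of $u$ from this set. By H\"older's inequality,
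\[
\|\nabla u-\nabla v\|^2_{L^2(\R^2)}\le CL^{-2}\|\nabla u\|^4_{L^4(\R^2)} .
\]
On $\Omega$, with norms taken in $L^2(\D)$,
\[
CL\,W_1(m,\nu)\ge\int v\,d(\nu-m)=\int_\D\nabla v\cdot\nabla w\ge\tfrac12\|\nabla w\|^2-\|\nabla w-\nabla u\|^2-\|\nabla u-\nabla v\|^2 .
\]
Recall that $\|\nabla w\|=\|h\|_*$. Lemma \ref{l.mean}, Lemma \ref{l.pot}(b) and $\PP(\Omega^c)\le Ck^{-2}$ give $\E[\|\nabla w\|^2\one_\Omega]\ge c\ell\tau$ for large $k$. Choose $L=L_0\ell/k$. The last two terms then have expectation at most $C\tau+CL_0^{-2}\ell\tau$. For a large constant $L_0$ we obtain $\E[W_1(m,\nu)\one_\Omega]\ge c\ell/k$. By \eqref{e.d}, $\E[W_1(\nu,\mu)\one_\Omega]\le C\sqrt\ell/k$. The triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.one}(ii)]
We use the alternation of charges along nodal lines, known as the sign principle \cite{FS94}. Orient $\{f=0\}$ by the unit tangent $\mathbf t=(-\partial_2f,\partial_1f)/|\nabla f|$. Then $\partial_{\mathbf t}g=\det(\nabla f,\nabla g)/|\nabla f|$. So the arcs of $\{f=0,\ g>0\}$ begin at positive singularities and end at negative ones. For every compactly supported Lipschitz function $\psi$, it follows that
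\[
\sum_{f(x)=g(x)=0}\sgn(x)\psi(x)=-\int_{\{f=0,\ g>0\}}\partial_{\mathbf t}\psi\,d\mathcal H^1 .
\]
Let $\varphi$ be $1$-Lipschitz on $\D$, with $|\varphi|\le1+\diam\D$. Apply the identity to $\psi=\varphi\cdot\min(1,K\dist(\cdot,\partial\D))$, extended by zero. With $A=\{x\in\D:\dist(x,\partial\D)\le1/K\}$, we obtain
\[
\Big|\sum_{\substack{x\in\D\\ f(x)=g(x)=0}}\sgn(x)\varphi(x)\Big|\le\Sigma,
\]
where
\[
\Sigma=C\Big(\mathcal H^1(\{f=0\}\cap\D)+K\,\mathcal H^1(\{f=0\}\cap A)+\#(\{f=g=0\}\cap A)\Big).
\]
The set $A$ has area at most $C/K$, so $\E\Sigma\le Ck$.

Let $n^\pm$ be the number of singularities of each charge in $\D$. Taking $\varphi=1$ gives $|n^+-n^-|\le\Sigma$. The sum above equals $n^+\mu^+(\varphi)-n^-\mu^-(\varphi)$. By Kantorovich duality,
\[
\max(n^+,n^-)\,W_1(\mu^+,\mu^-)\le C\Sigma .
\]
If $M\ge1/2$, then $\max(n^+,n^-)\ge ckK$. By \eqref{e.mass}, the event $M<1/2$ has probability at most $Ck^{-2}$.
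\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{l.local}]
For $X=1$ and $K<\infty$, this is the computation in the proof of \cite[Lemma 6.3]{Smu24}. We add the weight. By density and Fatou's lemma, we may assume that $X$ is a polynomial of degree at most $N$ in finitely many values of $f$ and $g$. Let $R$ be a disc of radius $1/k$, and suppose first that $K<\infty$.

\textbf{Step 1.} For $x\ne y$, let $\E_{x,y}$ denote expectation given that $f$ and $g$ vanish at $x$ and $y$. Let $\mathbf Z\in\R^4$ be an orthonormalisation of these four values. The map $z\mapsto\E[X^2\mid\mathbf Z=z]$ is a non-negative polynomial of degree at most $2N$. By the equivalence of norms in finite dimension, its value at $0$ is at most $C_N$ times its Gaussian mean. Thus $\E_{x,y}X^2\le C_N\E X^2$. The same holds for conditioning at one point.

\textbf{Step 2.} Let $\mathfrak D(x)=\frac2{kK}\det(\nabla f(x),\nabla g(x))$, and let $s=|x-y|$. The weighted Kac--Rice formula \cite[Theorem 6.4]{AW09} applies to $(f,g)$ and, off the diagonal, to $(x,y)\mapsto(f(x),g(x),f(y),g(y))$. It gives
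\[
\E[X^2\xi(R)^2]\le\frac{C_N\,\mathrm{area}(R)}{kK}\,\E X^2+C\iint_{R^2}\frac{\E_{x,y}\big[X^2|\mathfrak D(x)\mathfrak D(y)|\big]}{\sqrt{1-J_0(ks)^2}\sqrt{1-J_0(Ks)^2}}\,dx\,dy .
\]
The first term is at most $C_Nk^{-4}\E X^2$. The conditional law is Gaussian. By H\"older's inequality, \eqref{e.hyp}, Step 1 and symmetry, the numerator is at most $C_N\,\E X^2\cdot\E_{x,y}\mathfrak D(x)^2$.

Put $a=\min(1,ks)$ and $b=\min(1,Ks)$, so that $a\le b\le1$. The denominator is at least $c\,ab$. Choose the first coordinate axis along $x-y$. The transversal derivatives at $x$ are independent of the conditioning and of the longitudinal derivatives. The normalised longitudinal derivative of $f$ has conditional variance
\[
1-\frac{2J_1(ks)^2}{1-J_0(ks)^2}\le Ca^2 ,
\]
and that of $g$ has conditional variance at most $Cb^2$. Hence $\E_{x,y}\mathfrak D(x)^2\le C(a^2+b^2)$, and the integrand is at most $C_N\E X^2/a$. Since $\iint_{R^2}a^{-1}\,dx\,dy\le Ck^{-4}$, the lemma follows for $K<\infty$.

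\textbf{Step 3.} For $K=\infty$, apply \cite[Theorem 6.10]{AW09} to $(x,y)\mapsto(f(x),f(y))$. There is no diagonal term. The numerator is at most $C_N\E X^2$ as above, and the denominator is $\sqrt{1-J_0(ks)^2}\ge c\,a$. So the integrand obeys the same bound.
\end{proof}

\end{document}
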